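\documentclass[10pt,oneside]{amsart}
\usepackage[a4paper,textwidth=15.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\iCat}{\infty\mathrm{Cat}}
\newcommand{\CatSp}{\mathrm{CatSp}}
\newcommand{\RMor}{\mathrm{RMor}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\PSh}{\mathrm{P}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\co}{\mathrm{co}}
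\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\opo}{\mathbin{\vec{+}}}
\newcommand{\at}[1]{\langle #1\rangle}
\newcommand{\bD}{\mathbb D}
\newcommand{\bF}{\mathbb F}
\newcommand{\bN}{\mathbb N}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\mA}{\mathcal A}
\newcommand{\mB}{\mathcal B}
\newcommand{\mC}{\mathcal C}
\newcommand{\mE}{\mathcal E}
\newcommand{\mI}{\mathcal I}
\newcommand{\mK}{\mathcal K}
\newcommand{\mM}{\mathcal M}
\newcommand{\mN}{\mathcal N}
\newcommand{\mP}{\mathcal P}

\begin{document}

\title{Brown representability and duality for higher categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heine has shown that categorical spectra classify the oriented endofunctors of based $(\infty,\infty)$-categories that are reduced, finitary, excisive and spherical. The last axiom has no classical counterpart, and it compares the functor with the very theory that is to represent it. We prove a representability theorem without it: a reduced excisive oriented functor is represented by a categorical spectrum if and only if it has compact supports with respect to finite oriented cell complexes. On such complexes excision alone suffices.

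We show that sphericity does not follow from Heine's other axioms, and we determine exactly the $(\infty,\infty)$-categories at which it does. The proof also classifies the absolute weights for enrichment in categorical spectra, a problem left open by Masuda. In particular, an unbased $(\infty,\infty)$-category has a left dualizable suspension spectrum if and only if it is a finite strong Steiner $\infty$-category.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsubsection*{Motivation}

A classical homology theory is characterized by two properties. It is excisive, and its value on a space is the colimit of its values on the finite complexes mapping to that space. Heine \cite{H} has found a counterpart of this statement for $(\infty,\infty)$-categories. Loop spaces become endomorphism $\infty$-categories, spectra become categorical spectra, and functors become oriented functors, which are enriched in the Gray tensor product. He proves that $E\mapsto\Omega^\infty(E\wedge-)$ identifies categorical spectra with the reduced oriented functors $H:\iCat_*\to\iCat_*$ that are
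\begin{itemize}
\item \emph{finitary}: $H$ preserves filtered colimits;
\item \emph{excisive}: $H(X)\to\Omega H(\Sigma X)$ is an equivalence for all $X$;
\item \emph{spherical}: for all $X$ the following functor is an equivalence \cite[\S 6.2]{H}:
\begin{equation}\label{sph}
\colim_{\ell\text{ even}}\Omega^\ell(H(S^\ell)\wedge X)\to H(X).
\end{equation}
\end{itemize}
The source of (\ref{sph}) is $\Omega^\infty(E\wedge X)$, where $E$ is the categorical spectrum with terms $H(S^\ell)$. So the third axiom comes close to assuming the conclusion. One would like to know whether it follows from the other two, where it does so if not everywhere, and whether representability can be recognized without mentioning $E$. We answer these three questions.

\subsubsection*{Oriented cell complexes}

Finite complexes play two roles in topology. They are the compact spaces, up to retracts, and they are the spaces whose homology is computed by excision. For higher categories the two roles separate. Excision controls oriented pushouts, in which the gluing takes place along a directed cylinder, and it does not control ordinary pushouts.

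We call the retracts of iterated oriented pushouts of points \emph{finite oriented cell complexes}. The complexes mapping to a given $\infty$-category need not form a filtered category, but they are closed under oriented pushouts. Our main technical result is that colimits over such index categories still commute with endomorphisms. This makes the classical axiom of compact supports available in higher category theory.

\subsubsection*{Duality and loop-freeness}

The same commutation result shows that an absolute weight is a retract of one built by oriented pushouts. Unstably, the objects obtained in this way are familiar. Up to a reversal of orientation they are the $\infty$-categories of Steiner's finite strongly loop-free complexes. Thus strong loop-freeness, which was introduced as a combinatorial condition, is equivalent to the existence of a Spanier--Whitehead dual.

\section{Main results}

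Let $\mK_*\subset\iCat_*$ be the smallest full subcategory that contains $0$ and $S^0$ and is closed under oriented pushouts and retracts. We call a colimit \emph{oriented filtered} if it is the ordinary colimit of an oriented functor whose source is small and has an initial object and oriented pushouts.

\begin{theorem}[Theorem \ref{brown}]\label{A}
The assignment $E\mapsto\Omega^\infty(E\wedge-)$ is an equivalence from categorical spectra to the reduced excisive oriented functors $H:\iCat_*\to\iCat_*$ that satisfy the following equivalent conditions:
\begin{enumerate}
\item $H$ preserves oriented filtered colimits.
\item $H$ has compact supports: $\colim_{K\in(\mK_*)_{/X}}H(K)\to H(X)$ is an equivalence for all $X$.
\end{enumerate}
\end{theorem}

Either condition replaces both finitarity and sphericity. On a smaller domain no condition is needed besides excision, and we find the largest such domain of compact objects.

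\begin{theorem}[Theorem \ref{domain}]
Let $\mA\subset\iCat_*$ be a full subcategory of compact objects that contains $0$ and $S^0$ and is closed under suspension. Then $E\mapsto\Omega^\infty(E\wedge-)$ is an equivalence from categorical spectra to all reduced excisive oriented functors $\mA\to\iCat_*$ if and only if every object of $\mA$ has an iterated suspension in $\mK_*$.
\end{theorem}

The sphericity axiom cannot simply be deleted from Heine's theorem. Example \ref{counter} is a nonzero finitary excisive functor that vanishes on all categorical spheres. The next result describes what the remaining axioms classify and how much of sphericity they imply.

\begin{theorem}[Theorems \ref{all} and \ref{range}]
The reduced finitary excisive oriented endofunctors of $\iCat_*$ are equivalent to the finitary spectral endofunctors of $\CatSp$. For $X\in\iCat_*$ the following are equivalent:
\begin{enumerate}
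\item The functor (\ref{sph}) is an equivalence at $X$ for every such $H$.
\item $\Sigma^\infty X$ is a filtered colimit of right dualizable categorical spectra.
\item Every map from a compact object to $X$ factors through an object of $\mK_*$ after finitely many suspensions.
\end{enumerate}
For $X=Y_+$ they hold if and only if $Y^\co$ is a filtered colimit of finite strong Steiner $\infty$-categories.
\end{theorem}

These theorems rest on the following classification.

\begin{theorem}[Theorems \ref{absolute} and \ref{steinerdual}]
A weight for enrichment in categorical spectra is absolute if and only if it is generated by $0$ and shifts of representables under oriented pushouts and retracts. For every $\infty$-category $Y$, the categorical spectrum $\Sigma^\infty_+Y$ is left dualizable if and only if $Y$ is a finite strong Steiner $\infty$-category, and right dualizable if and only if $Y^\co$ is one.
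\end{theorem}

In particular, left and right dualizability differ for categorical spectra (Example \ref{onesided}).

\subsubsection*{Relation to other work}

The closest earlier results are Heine's theorem \cite[\S 6.5]{H} and Masuda's thesis \cite{M}. Masuda constructs the tensor product of categorical spectra, proves that oriented pushouts are absolute, and deduces that cubes, orientals and objects of $\Theta$ are stably dualizable \cite[Theorems A and B]{M}. He observes that ordinary pushouts are not absolute, which is the phenomenon behind Example \ref{counter}. His introduction leaves open the classification of the dualizable objects and the absolute weights.

We use the absoluteness theorem of Masuda and Heine, and Campion's results on cubes and Steiner complexes \cite{C1,C2,C3}. Later work develops other parts of the theory: oriented colimits \cite{GH2}, the Freudenthal theorem \cite{Ge}, and higher categories with adjoints \cite{H2}.

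The proof of Lemma \ref{transport} is modelled on Quillen's Theorem B \cite{Q} and on path lifting for Hurewicz fibrations. Theorem \ref{lazard} is an analogue of Lazard's theorem \cite{La}, and the notion of absolute weight goes back to Street \cite{Str}. A different characterization of strong Steiner $\infty$-categories, by polygraphs, is given in \cite{AGOR}.

Heine also allows more general targets. We prove Theorem \ref{A} for the target $\iCat_*$, the case singled out in \cite[\S 2]{H}. Remark \ref{targets} records what our arguments give in general.

\subsubsection*{Notation and terminology}

Following \cite{H}, \emph{category} means $(\infty,1)$-category and \emph{$\infty$-category} means $(\infty,\infty)$-category with inductive equivalences. We write
\begin{itemize}
\item $\iota_0Y$ for the maximal subspace of $Y$, and $Y^\co$ for $Y$ with its even-dimensional cells reversed;
\item $\bD^n$ for the walking $n$-morphism, and $\boxtimes$ and $\wedge$ for the Gray tensor and smash products;
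\item $S^1=B\bN$, $S^n=(S^1)^{\wedge n}$ and $\Sigma X=X\wedge S^1$;
\item $\Omega X$ for the endomorphism $\infty$-category of the base object of $X$, so that $\Sigma\dashv\Omega$.
\end{itemize}

\section{Higher categorical foundations}

In this section we state the results that we use without proof.

\subsection{$\infty$-categories}

The category $\iCat$ is compactly generated and cartesian closed. The Gray tensor product is biclosed, preserves compact objects, and is reversed by $(-)^\co$. The cubes $\square^m=(\bD^1)^{\boxtimes m}$ are compact and dense \cite{C1,C3}. Every object of a colimit in $\iCat$ comes from one of the terms, since the colimit cocone factors through the full subcategory on such objects.

For every space $S$, taking fibers is an equivalence $\iCat_{/S}\simeq\Fun(S,\iCat)$, with inverse given by the colimit. This holds for $n$-categories \cite[\S 1.3]{Lu} and passes to the limit over $n$. We refer to it as \emph{descent}. It implies that fiber products over a space preserve colimits in each variable. So $\iCat$ is an absolute distributor. As $\iCat$ is equivalent to the category of $\iCat$-enriched categories, \cite[\S 1.2]{Lu} and \cite[\S 7]{Ha} give the following.

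\begin{theorem}\label{segal}
Let $\mathrm{Seg}$ be the category of simplicial objects $X_\bullet$ in $\iCat$ that satisfy the Segal condition and for which $X_0$ is a space. There is a fully faithful nerve $\iCat\to\mathrm{Seg}$. The nerve of $Y$ has $X_0=\iota_0Y$, and the fibers of $(s,t):X_1\to X_0\times X_0$ are the morphism $\infty$-categories of $Y$. The nerve has a left adjoint, and the unit induces equivalences on the fibers of $(s,t)$.
\end{theorem}

\subsection{Oriented categories}

We use the conventions of \cite[\S 4]{H} and \cite{GH1}. Oriented categories are categories enriched in the reversed Gray tensor product, with morphism objects $\RMor(-,-)$. The presentable ones are the presentable right $\iCat$-modules, where $\RMor(X,-)$ is right adjoint to $X\otimes-$. Reduced oriented categories and functors are enriched in $\iCat_*$, with $X\otimes K=X\wedge K_+$. A reduced oriented functor has structure maps $H(X)\wedge K\to H(X\wedge K)$.

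The \emph{oriented pushout} $A\opo_CB$ of a span $A\leftarrow C\to B$ corepresents maps out of $A$ and $B$ together with a $1$-morphism from the restriction of the first to the restriction of the second. In a presentable oriented category
\[A\opo_CB\simeq A+_C(C\otimes\bD^1)+_CB.\]
In a left module, the same formula with $\bD^1\otimes C$ defines the \emph{antioriented} pushout. Oriented and antioriented pullbacks are dual. For $W$ in a presentable oriented category $\mM$, the slice $\mM_{/W}$ is presentable oriented, and its colimits and tensors are formed in $\mM$.

\subsection{Categorical spectra}

The category $\CatSp$ is the limit of the tower of functors $\Omega$ on $\iCat_*$. It is compactly generated, and $\Omega^\infty$ is finitary. It has a presentably monoidal structure $\wedge$ that preserves compact objects, for which $\Sigma^\infty$ is monoidal and $S^1$ is invertible. The unit is $\bF=\Sigma^\infty S^0$, and we omit $\Sigma^\infty$ in smash products. See \cite[Theorem A]{M} and \cite[\S\S 5.2--5.4, 6.1]{H} for these facts and the following ones.

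\begin{proposition}\label{spectra}\leavevmode
\begin{enumerate}
\item Given based $\infty$-categories $T_n$ and maps $T_n\wedge S^1\to T_{n+1}$, put $LT=\colim_n\Sigma^\infty T_n\wedge S^{-n}$. Then $\colim_k\Omega^kT_{m+k}\simeq\Omega^\infty(LT\wedge S^m)$. Every categorical spectrum is of the form $LT$.
\item As an oriented category, $\CatSp$ is the limit of the tower of oriented endofunctors $\bar\Omega=\RMor(S^1,-)$ of $\iCat_*$. The zeroth projection is $\Omega^\infty$, and the underlying functor of $\bar\Omega$ is $(\Omega-)^{\co\op}$.
\item $\Omega^\infty\Sigma^\infty_+Y$ is the free symmetric monoidal $\infty$-category $\Sym(Y)=\coprod_n(Y^{\times n})_{\Sigma_n}$, and $\Omega^\infty\Sigma^\infty S^n\simeq B^n\Sym(*)$.
\item $(-)^\co$ extends along $\Sigma^\infty$ to an involution of $\CatSp$ that reverses $\wedge$.
\end{enumerate}
\end{proposition}

A \emph{spectral} category or functor is one enriched in the reversed monoidal structure of $\CatSp$. We write $\Hom$ for its morphism spectra, so that $\RMor=\Omega^\infty\Hom$. Spectral functors preserve the zero object, and they commute with $-\wedge S^{\pm1}$ because $S^1$ is invertible. The next theorem is \cite[\S 5.3]{H}; see also \cite[Theorem B]{M}.

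\begin{theorem}\label{preserve}
Spectral functors preserve oriented pushouts and oriented pullbacks. Functors enriched on the other side preserve antioriented pushouts and antioriented pullbacks.
\end{theorem}

\subsection{Steiner complexes}

A \emph{based complex} is an augmented chain complex $(K,\partial,\varepsilon)$ of free abelian groups in degrees $\geq0$ with a chosen finite graded basis. A chain is \emph{positive} if its coefficients are $\geq0$. Morphisms preserve $\partial$, $\varepsilon$ and positivity. We write $\partial x=\partial^+x-\partial^-x$ with positive chains of disjoint support. For a basis element $b$ of degree $n$ we put $\at b^\pm_n=b$ and $\at b^\pm_{k-1}=\partial^\pm\at b^\pm_k$. Then $\partial\at b_k^\pm=\at b^+_{k-1}-\at b^-_{k-1}$.

\begin{definition}
A total order on the basis is \emph{admissible} if for all $b$ the basis elements occurring in $\partial^-b$ are smaller than $b$ and those occurring in $\partial^+b$ are larger. A \emph{finite strong Steiner complex} is a based complex that has an admissible order and satisfies $\varepsilon\at b_0^\pm=1$ for all $b$.
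\end{definition}

The $n$-cells of the associated $\infty$-category $\nu K$ are the tables of positive chains $x_k^\pm$, $0\leq k\leq n$, with $x_n^-=x_n^+$, $\partial x^\pm_k=x^+_{k-1}-x^-_{k-1}$ and $\varepsilon x_0^\pm=1$. The cell $\at b$ is the \emph{atom} of $b$. The next theorem is due to Steiner \cite{St} for strict $\infty$-categories, and to Campion \cite[Theorems B and C]{C2}, \cite[\S 3]{C3} in the form that we need.

\begin{theorem}\label{campion}
The functor $\nu$ from finite strong Steiner complexes to $(\iCat,\boxtimes)$ is fully faithful and monoidal, with the sign rule $\partial(x\otimes y)=\partial x\otimes y+(-1)^{|x|}x\otimes\partial y$. If $K'\subset K$ is a subcomplex spanned by basis elements, then $\nu K$ arises from $\nu K'$ by attaching the remaining atoms in order of dimension, through pushouts of $\partial\bD^n\subset\bD^n$ in $\iCat$.
\end{theorem}

We call the objects of the essential image of $\nu$ \emph{finite strong Steiner $\infty$-categories}.

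\section{Oriented filtered colimits}

In this section we write every $\infty$-category as an oriented filtered colimit of finite oriented cell complexes, and we prove that such colimits commute with endomorphisms (Theorem \ref{commute}).

\subsection{Oriented cell complexes}

\begin{definition}
An oriented category is \emph{oriented filtered} if it is essentially small and has an initial object and oriented pushouts. An \emph{oriented filtered diagram} is an oriented functor with such a source. Its colimit is the ordinary colimit of the underlying functor.
\end{definition}

\begin{example}
A poset with finite joins is oriented filtered. Every filtered diagram can be reindexed by such a poset, so filtered colimits are oriented filtered.
\end{example}

\begin{definition}
A full subcategory of a presentable oriented category is \emph{cellular} if it is essentially small, contains the initial object, and is closed under oriented pushouts and retracts. Let $\mK\subset\iCat$ and $\mK_*\subset\iCat_*$ be the smallest cellular subcategories containing $*$ and $S^0$, respectively. Their objects are the \emph{finite oriented cell complexes}. They are compact.
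\end{definition}

\begin{lemma}\label{dense}
Let $\mC\subset\mM$ be cellular and $W\in\mM$. Then $\mC_{/W}\to\mM$ is an oriented filtered diagram, and for every $g\in\mC$ the following functor is an equivalence:
\[\colim_{c\in\mC_{/W}}\RMor(g,c)\to\RMor(g,W).\]
In particular, every $Y\in\iCat$ is the colimit of $\mK_{/Y}$, and every $X\in\iCat_*$ is the colimit of $(\mK_*)_{/X}$.
\end{lemma}

\begin{proof}
Initial objects and oriented pushouts in $\mM_{/W}$ are formed in $\mM$, which gives the first claim. The cubical nerve is fully faithful and so reflects colimits. Hence it suffices to see that
\[\colim_{c\in\mC_{/W}}\Map(g\otimes\square^m,c)\to\Map(g\otimes\square^m,W)\]
is an equivalence for all $m$. As $c\otimes\bD^1\simeq c\opo_cc$, the object $g\otimes\square^m$ lies in $\mC$. So this is the canonical presentation of the presheaf $\Map(-,W)$ on $\mC$ as a colimit of representables.

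For the last claim take $g=*$ and $g=S^0$. The index categories are weakly contractible, so based and unbased colimits agree.
\end{proof}

\subsection{Commutation with endomorphisms}

\begin{notation}
Fix an oriented filtered diagram $D:\mI\to\iCat$. For an ordinary functor $B:\mI\to\iCat$ we write $|B|$ for its colimit. Let $X_\bullet$ be the nerve of $D$, a simplicial object of $\Fun(\mI,\iCat)$. Let $P=\iota_0X_1$, with source and target maps $s,t:P\to X_0$.
\end{notation}

\begin{definition}
A \emph{backward transport} on a map $B\to X_0$ in $\Fun(\mI,\iCat)$ is a map $\mu:t^*B\to s^*B$ over $P$ that is an equivalence on the fiber over every invertible morphism. A \emph{forward transport} is a map $s^*B\to t^*B$ with the same property.
\end{definition}

\begin{lemma}\label{transport}
Suppose that $B\to X_0$ has a backward or a forward transport. Then for every $B'\to X_0$ the functor $|B'\times_{X_0}B|\to|B'|\times_{|X_0|}|B|$ is an equivalence.
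\end{lemma}

\begin{proof}
We treat a backward transport. The other case follows by exchanging the two ends of all cylinders. Let $\mE\to\mI$ be the left fibration classified by $X_0$. Its objects are the pairs $(i,a)$ with $a\in D(i)$, or equivalently the maps $h^i=\Map(i,-)\to X_0$. Write $B_a$ for the fiber of $B(i)$ over $a$, and define $\Phi:\mE^\op\to\iCat$ by
\[\Phi(i,a)=|h^i\times_{X_0}B|\simeq\colim_{\mI_{i/}}M,\qquad M(v:i\to k)=B_{va}.\]
We claim that $\Phi$ inverts every morphism $u:(i,a)\to(i',ua)$.

\emph{Step 1: cylinders.} Let $\tilde\imath=i\opo_ii$. It comes with maps $d_0,d_1:i\to\tilde\imath$, a $1$-morphism $d_0\to d_1$, and a common retraction $p:\tilde\imath\to i$ that sends this $1$-morphism to an identity. In the underlying category of $\mI$, the object $i'\opo_ik$ is the colimit of
\[i'\leftarrow i\xrightarrow{d_0}\tilde\imath\xleftarrow{d_1}i\to k.\]
Taking $i'=i$ shows that $d_1^*:\mI_{\tilde\imath/}\to\mI_{i/}$ has a left adjoint $\ell$, with $\ell(k)=i\opo_ik$. Let $\eta$ be the unit, and let $\beta:\ell\to p^*$ be adjoint to $\id\simeq d_1^*p^*$. Put
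\[C=d_0^*\ell,\qquad\pi=d_0^*\beta:C\to\id,\qquad r=u^*:\mI_{i'/}\to\mI_{i/}.\]
The pushout of $C(k)$ along $u$ exists, being $i'\opo_ik$. It defines a functor $N:\mI_{i/}\to\mI_{i'/}$ with a transformation $\rho:C\to rN$. The universal property of the pushout gives $\zeta:Nr\to\id$ with $r\zeta\circ\rho r\simeq\pi r$.

\emph{Step 2: transport along the cylinder.} Since $D$ is oriented, the $1$-morphism $d_0\to d_1$ gives a morphism $\gamma:d_0a\to d_1a$ in $D(\tilde\imath)$ such that $p\gamma$ is invertible. Pulling $\mu$ back along $\gamma:h^{\tilde\imath}\to P$ gives a transformation $m:Md_1^*\to Md_0^*$, and $mp^*$ is an equivalence. Put
\[\tau=m\ell\circ M\eta:M\to MC,\qquad\theta=M\pi\circ\tau:M\to M.\]
Naturality of $m$ gives $\theta\simeq mp^*\circ Md_1^*\beta\circ M\eta\simeq mp^*$. So $\theta$ is an equivalence.

\emph{Step 3: proof of the claim.} For composable functors $f$ and $G$, let $c_f:\colim Gf\to\colim G$ be the canonical map. A transformation $\phi:f\to g$ gives $c_g\circ\colim(G\phi)\simeq c_f$. We have $\Phi(u)=c_r:\colim Mr\to\colim M$. Define
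\[\sigma=c_N\circ\colim(M\rho\circ\tau):\colim M\to\colim MrN\to\colim Mr.\]
Then
\begin{align*}
c_r\circ\sigma&\simeq c_{rN}\circ\colim(M\rho\circ\tau)\simeq c_C\circ\colim(\tau)\simeq\colim(\theta),\\
\sigma\circ c_r&\simeq c_{Nr}\circ\colim(M\rho r\circ\tau r)\simeq\colim(Mr\zeta\circ M\rho r\circ\tau r)\simeq\colim(\theta r).
\end{align*}
Both composites are equivalences, hence so is $c_r$.

\emph{Step 4: descent.} We have $X_0\simeq\colim_{\mE^\op}h^i$ and $|h^i|\simeq*$. So $|X_0|$ is the classifying space of $\mE^\op$, and $|B|\simeq\colim\Phi$. By the claim, $\Phi$ factors through this classifying space. Descent therefore identifies $\Phi(i,a)$ with the fiber of $|B|\to|X_0|$ over $(i,a)$.

This proves the lemma for $B'=h^i$, and hence for $B'=h^i\times K$ with $K\in\iCat$, mapping to $X_0$ through $h^i$. These objects generate $\Fun(\mI,\iCat)_{/X_0}\simeq\Fun(\mE,\iCat)$ under colimits, and both sides preserve colimits in $B'$.
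\end{proof}

\begin{theorem}\label{commute}
For every oriented filtered diagram $D:\mI\to\iCat_*$ the functor $\colim\Omega D\to\Omega\colim D$ is an equivalence.
\end{theorem}

\begin{proof}
Since $\mI$ is weakly contractible, we may form the colimits in $\iCat$, and $|*|\simeq*$. Precomposition is a backward transport on $s:X_1\to X_0$. Lemma \ref{transport} gives
\[|X_n|\simeq|X_{n-1}\times_{X_0}X_1|\simeq|X_{n-1}|\times_{|X_0|}|X_1|.\]
So $|X_\bullet|$ lies in $\mathrm{Seg}$ and is the colimit of the nerves there. By Theorem \ref{segal}, the left adjoint of the nerve sends it to $\colim D$, and
\[\Omega\colim D\simeq*\times_{|X_0|}|X_1|\times_{|X_0|}*.\]
Let $B=*\times_{X_0}X_1$ be the fiber of $s$ over the base point. Postcomposition is a forward transport on $t:B\to X_0$. Applying Lemma \ref{transport} first to $t$ and then to $s$ gives
\[|\Omega D|\simeq|B\times_{X_0}*|\simeq|B|\times_{|X_0|}*\simeq*\times_{|X_0|}|X_1|\times_{|X_0|}*.\qedhere\]
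\end{proof}

\begin{corollary}\label{omega}
The functor $\Omega^\infty:\CatSp\to\iCat_*$ preserves oriented filtered colimits. In particular, every object of $\Omega^\infty\colim D$ comes from some $\Omega^\infty D(i)$.
\end{corollary}

\begin{proof}
By Proposition \ref{spectra}(2), an oriented filtered diagram $D$ in $\CatSp$ consists of oriented filtered diagrams $D_n$ in $\iCat_*$ with $D_n\simeq\bar\Omega D_{n+1}$. Theorem \ref{commute} gives $\colim D_n\simeq\bar\Omega\colim D_{n+1}$. So the levelwise colimit is a categorical spectrum, and it is therefore the colimit of $D$.
\end{proof}

\section{Duality for categorical spectra}

In this section we classify the absolute weights (Theorem \ref{absolute}) and the flat categorical spectra (Theorem \ref{lazard}). For suspension spectra we make the answer combinatorial (Theorem \ref{steinerdual}).

\subsection{Absolute weights}

\begin{notation}
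Let $\mB$ be a small spectral category, with Yoneda embedding $y:\mB\to\PSh(\mB)$ into its presentable spectral category of weights. Let $\mC(\mB)\subset\PSh(\mB)$ be the smallest cellular subcategory that contains the objects $y(b)\wedge S^{-n}$ for $n\geq0$.
\end{notation}

We call a weight $W$ \emph{absolute} if all spectral functors between presentable spectral categories preserve $W$-weighted colimits.

\begin{lemma}\label{stabledense}
Every weight $W$ is the colimit of the oriented filtered diagram $\mC(\mB)_{/W}\to\PSh(\mB)$.
\end{lemma}

\begin{proof}
For $g=y(b)\wedge S^{-n}$ the functor $\Hom(g,-)$ is a shift of evaluation at $b$, so it preserves colimits. By Corollary \ref{omega}, $\RMor(g,-)$ preserves oriented filtered colimits. The functors $\RMor(g,-)$ are jointly conservative, so the claim follows from Lemma \ref{dense}.
\end{proof}

\begin{theorem}\label{absolute}
For $W\in\PSh(\mB)$ the following are equivalent:
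\begin{enumerate}
\item $W$ is absolute.
\item $\Hom(W,-):\PSh(\mB)\to\CatSp$ preserves small colimits.
\item $W\in\mC(\mB)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(3)$\Rightarrow$(1). Let $\phi:\mB\to\mM$ and $F:\mM\to\mN$ be spectral, with $\mM$ and $\mN$ presentable. The map from the $W$-weighted colimit of $F\phi$ to the image under $F$ of that of $\phi$ is a transformation of spectral functors of $W$. It is an equivalence on representables, hence on $\mC(\mB)$ by Theorem \ref{preserve}.

(3)$\Rightarrow$(2). Condition (2) holds for $0$ and the generators, and it passes to retracts. The functor $\Hom(A\opo_CB,-)$ is the antioriented pullback of $\Hom(A,-)\to\Hom(C,-)\leftarrow\Hom(B,-)$. For a small category $J$, the functor $\colim:\Fun(J,\CatSp)\to\CatSp$ is left $\CatSp$-linear. So it preserves antioriented pullbacks by Theorem \ref{preserve}, and (2) passes to oriented pushouts.

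(1) or (2)$\Rightarrow$(3). Put $F=\Hom(W,-)$. In either case there are a colimit-preserving spectral functor $G$ and a transformation $G\to F$ that is an equivalence at $W$. In case (2) take $G=F$. In case (1) let $G$ send a weight to the corresponding weighted colimit of $Fy$. By Lemma \ref{stabledense} and Corollary \ref{omega}, the identity of $W$ comes from $\Omega^\infty G(c)$ for some $c\to W$ with $c\in\mC(\mB)$. It therefore comes from $\Omega^\infty F(c)=\RMor(W,c)$. So $W$ is a retract of $c$.
\end{proof}

\subsection{A categorical Lazard theorem}

\begin{notation}
Let $\mP\subset\CatSp$ be the smallest cellular subcategory containing the spheres $S^{-n}$. It contains $\Sigma^\infty\mK_*$ and $\Sigma^\infty_+\mK$. For a spectral functor $F:\CatSp\to\CatSp$ we call the structure map
\[a_F:F(\bF)\wedge Z\to F(Z)\]
the \emph{assembly map}.
\end{notation}

By Theorem \ref{absolute} for the unit category, $a_F$ is an equivalence on $\mP$. By Lemma \ref{stabledense} it is an equivalence everywhere if $F$ preserves colimits.

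We call $Z$ \emph{right dualizable} if the assembly map of $\Hom(Z,-)$ is an equivalence. This means that $Z$ has a monoidal dual $Z^\vee$ with $Z\wedge-$ left adjoint to $Z^\vee\wedge-$. We call $Z$ \emph{left dualizable} if it has a dual on the other side, or equivalently if $Z^\co$ is right dualizable. The preceding remarks and Theorem \ref{absolute} give the following.

\begin{corollary}\label{dualizable}
The right dualizable categorical spectra are exactly the objects of $\mP$. In particular, $\mP$ is closed under $-\wedge S^{-1}$.
\end{corollary}

\begin{lemma}\label{lift}
Let $\phi:M\to Z$ lie in the essential image of $\Omega^\infty(\Hom(M,\bF)\wedge Z)\to\RMor(M,Z)$. If $Z$ is the colimit of an oriented filtered diagram $D$, then $\phi$ factors through one of the maps $D(i)\to Z$.
\end{lemma}

\begin{proof}
The functor $\Hom(M,\bF)\wedge-$ is oriented and preserves colimits. By Corollary \ref{omega}, a preimage of $\phi$ comes from some $\Omega^\infty(\Hom(M,\bF)\wedge D(i))$. Apply the assembly map at $D(i)$.
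\end{proof}

\begin{lemma}\label{ind}
Let $\mC$ be a full subcategory of compact objects in a compactly generated category $\mM$. An object $Z$ is a filtered colimit of objects of $\mC$ if and only if every map from a compact object to $Z$ factors through an object of $\mC$.
\end{lemma}

\begin{proof}
Necessity is clear. Conversely, every object of the filtered category $\mM^\omega_{/Z}$ maps to an object of the full subcategory $\mC_{/Z}$. Hence $\mC_{/Z}$ is filtered and cofinal.
\end{proof}

\begin{theorem}\label{lazard}
For a categorical spectrum $Z$ the following are equivalent:
\begin{enumerate}
\item $Z$ is a filtered colimit of objects of $\mP$.
\item $a_F$ is an equivalence at $Z$ for every finitary spectral endofunctor $F$ of $\CatSp$.
\item The functor $-\wedge Z$ preserves finite limits.
\item $\Omega^\infty(\Hom(M,\bF)\wedge Z)\to\RMor(M,Z)$ is essentially surjective for every compact $M$.
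\end{enumerate}
We call such a $Z$ \emph{flat}.
\end{theorem}

\begin{proof}
(1) implies (2), since $a_F$ is an equivalence on $\mP$. (2) implies (4), since $\Hom(M,-)$ is finitary for compact $M$. (4) implies (1) by Lemmas \ref{stabledense}, \ref{lift} and \ref{ind}.

(1) implies (3), since for $Q\in\mP$ the functor $-\wedge Q$ is right adjoint to $-\wedge Q^\vee$, and filtered colimits in $\CatSp$ commute with finite limits.

Assume (3). The class of those $M$ for which $\Hom(M,\bF)\wedge Z\to\Hom(M,Z)$ is an equivalence contains $\mP$ and is closed under finite colimits and retracts. As $\mP$ consists of compact generators, this class contains all compact objects. This gives (4).
\end{proof}

\subsection{Steiner $\infty$-categories}

Next we identify $\mK$. The tool is a reformulation of loop-freeness.

\begin{notation}
Let $K$ be a based complex with a totally ordered basis. For an upward closed set $U$ of basis elements, let $\pi_U$ be the projection onto its span, and put
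\[h_U=\pi_U\partial-\partial\pi_U.\]
Then $h_U\partial=-\partial h_U$.
\end{notation}

\begin{lemma}\label{threshold}
The order is admissible if and only if every $h_U$ preserves positive chains.
\end{lemma}

\begin{proof}
We have $h_Ub=\pi_U\partial b$ for $b\notin U$, and $h_Ub=-(1-\pi_U)\partial b$ for $b\in U$. These chains are positive for all $U$ exactly when the basis elements above $b$ have coefficient $\geq0$ in $\partial b$, and those below $b$ have coefficient $\leq0$.
\end{proof}

\begin{lemma}\label{cylinder}
Let $f:C\to A$ and $g:C\to B$ be morphisms of finite strong Steiner complexes. Let $Z=A\oplus eC\oplus B$, where $e$ has degree one and $\partial(ec)=gc-fc-e\partial c$. Then $Z$ is a finite strong Steiner complex, and $\nu Z$ is the antioriented pushout of $\nu A\leftarrow\nu C\to\nu B$ in $\iCat$.
\end{lemma}

\begin{proof}
List first the basis of $A$, then the elements $ec$ in the order opposite to that of $C$, and then the basis of $B$. This order is admissible. Descending induction on $k\leq|c|$ gives
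\[\at{ec}^-_k=f\at c^-_k+e\at c^+_{k-1},\qquad\at{ec}^+_k=g\at c^+_k+e\at c^-_{k-1},\]
where $\at c^\pm_{-1}=0$. Indeed, these two chains have disjoint supports, and their difference is the boundary of the entries in degree $k+1$. So $\varepsilon\at{ec}_0^\pm=1$, and $Z$ is a strong Steiner complex.

For $f=g=\id$ we obtain the complex of $\bD^1\boxtimes\nu C$. The displayed formula shows that its map to $Z$ sends each atom $\at{ec}$ to the atom of the same name. By Theorem \ref{campion}, $\bD^1\boxtimes\nu C$ arises from $\nu C+\nu C$ by attaching these atoms, and $\nu Z$ arises from $\nu A+\nu B$ by attaching their images. The claim follows by pasting pushouts.
\end{proof}

\begin{lemma}\label{retract}
Finite strong Steiner $\infty$-categories are closed under retracts in $\iCat$.
\end{lemma}

\begin{proof}
Since $\nu$ is fully faithful, it suffices to split every idempotent of a finite strong Steiner complex $K$. Let $Y\subset K$ be its image and $r:K\to Y$ the retraction. Call a chain of $Y$ positive if it is positive in $K$. Such chains generate $Y$.

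\emph{Basis.} Every positive chain of $Y$ is a sum of indecomposable ones. Let $y$ be indecomposable. Write it as a sum of basis elements of $K$ and apply $r$. Exactly one summand, say $\sigma y$, is sent to $y$, and all others are sent to $0$. Thus $\sigma y$ has coefficient $1$ in $y$ and does not occur in any other indecomposable chain. So the indecomposable chains form a basis of $Y$, and it generates the positive chains.

\emph{Order.} Pull back an admissible order along the injection $\sigma$. For an upward closed $U$ in $K$ we have $r\pi_U|_Y=\pi_{\sigma^{-1}U}$, and so $rh_U|_Y=h_{\sigma^{-1}U}$. By Lemma \ref{threshold} the order on $Y$ is admissible.

\emph{Atoms.} Let $y$ be a basis element of $Y$ of degree $n$. Put $m=\varepsilon\at y_0^+=\varepsilon\at y_0^-$, computed in $Y$. We must show that $m=1$.

Let $z\neq0$ be a positive chain of $K$ of positive degree, and let $b$ be the largest basis element occurring in it. Then $\partial^+b\neq0$, and its terms are larger than $b$, so they do not cancel in $\partial z$. Hence $-\partial z$ is not positive. The same follows for chains of $Y$. So all $\at y_k^+$ are nonzero, and $m\geq1$.

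Let $U=\{b\mid b>y\}$ in $Y$ and $h=h_U$. By induction, $\at y_k^-$ is supported outside $U$, and $\at y^+_k$ is supported in $U$ for $k<n$. Hence $h\at y^-_k=\at y^+_{k-1}$, and $h\at y^+_k=\at y^-_{k-1}$ for $k<n$. So $m=\varepsilon h^ny$.

The functional $\phi_k=\varepsilon h^k$ vanishes on boundaries and is nonnegative on positive chains. The table $x=r\at{\sigma y}$ is a cell of $\nu Y$ with top entry $y$, and
\[\phi_{k+1}(x^+_{k+1})=\phi_k(\pi_U\partial x^+_{k+1})=\phi_k(\pi_Ux_k^+)-\phi_k(\pi_Ux_k^-)\leq\phi_k(x_k^+).\]
Therefore $m=\phi_n(y)\leq\varepsilon x_0^+=1$.
\end{proof}

\begin{theorem}\label{steiner}
The finite strong Steiner $\infty$-categories form the smallest full subcategory of $\iCat$ that contains $\emptyset$ and $*$ and is closed under antioriented pushouts and retracts. Equivalently, $Y\in\mK$ if and only if $Y^\co$ is a finite strong Steiner $\infty$-category.
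\end{theorem}

\begin{proof}
The two statements are equivalent because $(-)^\co$ exchanges oriented and antioriented pushouts. Lemmas \ref{cylinder} and \ref{retract} give the closure properties.

Conversely, let $Y$ be a finite strong Steiner complex. We generate $\nu Y$ by induction on $\sum_b(|b|+1)$, the sum being taken over the basis. If $Y$ is concentrated in degree $0$, then $\nu Y$ is a finite coproduct of points, and coproducts are antioriented pushouts over $\emptyset$.

Otherwise choose a basis element $y$ of maximal degree $n\geq1$. Let $Y'\subset Y$ be spanned by the other basis elements. Let $C=Y'\oplus\bZ c$, where $|c|=n-1$ and $\partial c=\partial\partial^+y=\partial\partial^-y$, with $\varepsilon c=1$ if $n=1$. We have $\at c_k^\pm=\at y^\pm_k$ for $k\leq n-2$. So $C$ is a strong Steiner complex, with $c$ taking the place of $y$ in an admissible order. The induction hypothesis applies to $Y'$ and $C$.

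Define $f,g:C\to Y'$ to be the identity on $Y'$, with $fc=\partial^-y$ and $gc=\partial^+y$. Let $Z=Y'\oplus eC\oplus Y'$ be the complex of Lemma \ref{cylinder}, and write $z_0,z_1$ for the two copies of $z\in Y'$. It suffices to show that $Y$ is a retract of $Z$.

Let $U=\{b\mid b>y\}$, $\pi=\pi_U$ and $h=h_U$. For $z\in Y'$ define
\begin{align*}
&r(z_0)=r(z_1)=z,\quad r(ez)=0,&&r(ec)=y,\\
&s(z)=(z-\pi z)_0+e(hz)+(\pi z)_1,&&s(y)=ec.
\end{align*}
Then $r$ is a morphism and $rs=\id$. The map $s$ preserves the augmentation, and it preserves positivity by Lemma \ref{threshold}. It is a chain map, since
\[\partial s(z)=(\partial z-\partial\pi z-hz)_0-e(\partial hz)+(\partial\pi z+hz)_1=s(\partial z),\]
and since $\pi\partial y=\partial^+y$ and $h\partial y=-\partial c$ give
\[s(\partial y)=-(\partial^-y)_0-e(\partial c)+(\partial^+y)_1=\partial(ec).\qedhere\]
\end{proof}

\begin{theorem}\label{steinerdual}
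Let $Y$ be an $\infty$-category.
\begin{enumerate}
\item $\Sigma^\infty_+Y$ is right dualizable if and only if $Y^\co$ is a finite strong Steiner $\infty$-category.
\item $\Sigma^\infty_+Y$ is left dualizable if and only if $Y$ is a finite strong Steiner $\infty$-category.
\item $\Sigma^\infty_+Y$ is flat if and only if $Y^\co$ is a filtered colimit of finite strong Steiner $\infty$-categories.
\end{enumerate}
\end{theorem}

\begin{proof}
(2) is (1) applied to $Y^\co$. In (1) and (3) the conditions are sufficient by Theorem \ref{steiner}, since $\Sigma^\infty_+\mK\subset\mP$.

For necessity, let $f:A\to Y$ be the identity in case (1), and any map from a compact $\infty$-category in case (3). By Lemma \ref{dense}, $\Sigma_+^\infty Y$ is the oriented filtered colimit of the $\Sigma^\infty_+K$ for $K\in\mK_{/Y}$. By Lemma \ref{lift}, $\Sigma^\infty_+f$ factors through $\Sigma^\infty_+g$ for some $g:K\to Y$ with $K\in\mK$. By Proposition \ref{spectra}(3), this says that $A\to Y\to\Sym(Y)$ lifts along $\Sym(g)$.

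The map $\Sym(g)$ respects the decomposition into summands indexed by $\bN$. By descent its pullback to the summand $Y$ is $g$. So $f$ factors through $g$. In case (1) this makes $Y$ a retract of $K$. In case (3) we apply Lemma \ref{ind}. Theorem \ref{steiner} finishes the proof.
\end{proof}

\begin{example}\label{onesided}
Strong loop-freeness is known not to be invariant under dualities; see \cite[Exemple 2.16]{AM} and \cite{GOR}. For instance, let $Y$ be freely generated by objects $x,a,b,z$, arrows $xa,az,xb,bz,ab$ named by their source and target, and a $2$-morphism $\alpha$ from the path $x\to a\to z$ to the path $x\to b\to z$. The order
\[x<xa<a<az<ab<\alpha<xb<b<bz<z\]
is admissible. After reversing $\alpha$, an admissible order would satisfy $bz<\alpha<xa<a<ab<b<bz$. A strong Steiner $\infty$-category determines its based complex, so $Y^\co$ is not one. Hence $\Sigma^\infty_+Y$ is left dualizable but not right dualizable.
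\end{example}

\section{Categorical Brown representability}

In this section we extend excisive functors to spectral functors and deduce the representability theorems.

\subsection{Excisive functors are spectral}

\begin{definition}
A \emph{domain} is a full oriented subcategory $\mA\subset\iCat_*$ of compact objects that contains $0$ and $S^0$ and is closed under $\Sigma$.
\end{definition}

\begin{construction}
Let $\mA$ be a domain. Let $y:\mA\to\PSh(\mA)$ exhibit $\PSh(\mA)$ as the free presentable spectral category on the reduced oriented category $\mA$. Its objects are spectrum-valued presheaves, and $y(X)(A)=\Sigma^\infty\RMor(A,X)$. Define
\[j:\CatSp\to\PSh(\mA),\qquad j(Z)(A)=\Hom(\Sigma^\infty A,Z).\]
This spectral functor is finitary, and there is an oriented transformation $y\to j\Sigma^\infty$.

For a reduced oriented functor $H:\mA\to\iCat_*$, let $\widehat H:\PSh(\mA)\to\CatSp$ be the spectral left adjoint that extends $\Sigma^\infty H$. Then $\Lambda H=\widehat Hj$ is the enriched left Kan extension of $\Sigma^\infty H$ along $\Sigma^\infty$. So $\Lambda$ is left adjoint to the functor
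\[R(F)=\Omega^\infty F\Sigma^\infty\]
from finitary spectral endofunctors of $\CatSp$ to reduced oriented functors $\mA\to\iCat_*$. The unit is induced by $y\to j\Sigma^\infty$. Every $R(F)$ is excisive, since $F$ commutes with suspension.
\end{construction}

\begin{proposition}\label{extend}
The unit $H\to R\Lambda H$ is an equivalence if $H$ is excisive. The counit $\Lambda RF\to F$ is an equivalence at $\Sigma^\infty X$ for every $F$ and every $X\in\mA$.
\end{proposition}

\begin{proof}
For $X\in\mA$ the transformation $y\to j\Sigma^\infty$ gives a map
\begin{equation}\label{tel}
\colim_ny(\Sigma^nX)\wedge S^{-n}\to\colim_nj(\Sigma^\infty\Sigma^nX)\wedge S^{-n}\simeq j(\Sigma^\infty X).
\end{equation}
Evaluate it at $A\in\mA$ and apply $\Omega^\infty(-\wedge S^m)$. By Proposition \ref{spectra}(1) we obtain
\[\colim_k\Omega^k\RMor(A,\Sigma^{m+k}X)\to\RMor(A,\colim_k\Omega^k\Sigma^{m+k}X).\]
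This is an equivalence because $\RMor(A,-)$ is finitary and commutes with $\Omega$. Hence (\ref{tel}) is an equivalence.

Applying $\widehat H$ gives $\Lambda H(\Sigma^\infty X)\simeq\colim_n\Sigma^\infty H(\Sigma^nX)\wedge S^{-n}$. By Proposition \ref{spectra}(1) again, the unit at $X$ is $H(X)\to\colim_n\Omega^nH(\Sigma^nX)$. This proves the first claim.

Since $RF$ is excisive, the triangle identity shows that $R$ inverts the counit. Evaluating at all $\Sigma^nX$ shows that the counit at $\Sigma^\infty X$ is an equivalence on every level.
\end{proof}

\begin{theorem}\label{all}
The assignment $F\mapsto\Omega^\infty F\Sigma^\infty$ is an equivalence from finitary spectral endofunctors of $\CatSp$ to reduced finitary excisive oriented endofunctors of $\iCat_*$.
\end{theorem}

\begin{proof}
Let $\mA$ consist of all compact objects. For $A\in\mA$ the functor $\RMor(A,-)$ is finitary. So restriction and enriched left Kan extension identify finitary reduced oriented functors on $\iCat_*$ with reduced oriented functors on $\mA$. This identification respects excision, because $\Omega$ is finitary.

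By Proposition \ref{extend}, the unit is an equivalence on excisive functors and the counit is an equivalence on $\Sigma^\infty\mA$. These spectra generate $\CatSp$ under shifts and filtered colimits by Proposition \ref{spectra}(1). So the counit is an equivalence.
\end{proof}

\begin{remark}\label{compare}
The functor $E\mapsto E\wedge-$ is fully faithful. Its right adjoint is $F\mapsto F(\bF)$, and the counit is $a_F$. If $H=\Omega^\infty F\Sigma^\infty$, then $E=F(\bF)$ has terms $H(S^\ell)$, and the source of (\ref{sph}) is $\Omega^\infty(E\wedge X)$ by \cite[\S 6.2]{H}. The structure maps of $H$ are induced by those of $F$. Hence (\ref{sph}) is $\Omega^\infty a_F$ at $\Sigma^\infty X$. In this way Theorem \ref{all} recovers Heine's characterization.
\end{remark}

\subsection{The representability theorem}

\begin{theorem}\label{brown}
The functor $E\mapsto\Omega^\infty(E\wedge-)$ from $\CatSp$ to oriented endofunctors of $\iCat_*$ is fully faithful. For a reduced excisive oriented endofunctor $H$ the following are equivalent:
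\begin{enumerate}
\item $H\simeq\Omega^\infty(E\wedge-)$ for some categorical spectrum $E$.
\item $H$ preserves oriented filtered colimits.
\item $\colim_{K\in(\mK_*)_{/X}}H(K)\to H(X)$ is an equivalence for every $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
Full faithfulness follows from Theorem \ref{all} and Remark \ref{compare}. Corollary \ref{omega} gives (1)$\Rightarrow$(2), and Lemma \ref{dense} gives (2)$\Rightarrow$(3).

Assume (3). Then the underlying functor of $H$ is left Kan extended from $\mK_*$, which consists of compact objects. So $H$ is finitary, and $H\simeq\Omega^\infty F\Sigma^\infty$ by Theorem \ref{all}. Put $E=F(\bF)$. The assembly map gives an oriented transformation $\Omega^\infty(E\wedge-)\to H$. It is an equivalence on $\mK_*$, since $\Sigma^\infty\mK_*\subset\mP$. Its target satisfies (3) by assumption, and its source satisfies (3) by the implications already proved. Hence it is an equivalence.
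\end{proof}

\begin{theorem}\label{domain}
For a domain $\mA$ the following are equivalent:
\begin{enumerate}
\item $E\mapsto\Omega^\infty(E\wedge-)$ is an equivalence from $\CatSp$ to reduced excisive oriented functors $\mA\to\iCat_*$.
\item $\Sigma^\infty A$ is right dualizable for every $A\in\mA$.
\item Every $A\in\mA$ has an iterated suspension in $\mK_*$.
\end{enumerate}
\end{theorem}

\begin{proof}
(3)$\Rightarrow$(2) follows from Corollary \ref{dualizable}.

(2)$\Rightarrow$(1). The functor $j$ preserves colimits, hence so does every $\Lambda H$. Thus $\Lambda H$ has the form $E\wedge-$, and $\Lambda\dashv R$ restricts to an adjunction between excisive functors and $\CatSp$. By Proposition \ref{extend} the unit is an equivalence and the counit is an equivalence at $\bF$. So the restricted adjunction is an equivalence.

(1)$\Rightarrow$(3). Let $A\in\mA$ and $F=\Hom(\Sigma^\infty A,-)$. By assumption $RF\simeq R(E\wedge-)$ for some $E$. The counits $F\leftarrow\Lambda RF\to E\wedge-$ are equivalences at $\bF$ and at $\Sigma^\infty A$. So $a_F$ is an equivalence at $\Sigma^\infty A$. By Lemmas \ref{dense} and \ref{lift} there is a map $g:K\to A$ with $K\in\mK_*$ such that $\Sigma^\infty g$ has a section. Since $A$ is compact, Proposition \ref{spectra}(1) gives
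\begin{equation}\label{stablemaps}
\Map(\Sigma^\infty A,\Sigma^\infty X)\simeq\colim_n\Map(\Sigma^nA,\Sigma^nX)
\end{equation}
for all $X$. So some $\Sigma^ng$ has a section, and $\Sigma^nA\in\mK_*$.
\end{proof}

\subsection{The range of sphericity}

\begin{theorem}\label{range}
For $X\in\iCat_*$ the following are equivalent:
\begin{enumerate}
\item The functor (\ref{sph}) is an equivalence at $X$ for every reduced finitary excisive oriented endofunctor $H$ of $\iCat_*$.
\item $\Sigma^\infty X$ is flat.
\item For every $f:A\to X$ with $A$ compact, some $\Sigma^nf$ factors through an object of $\mK_*$.
\end{enumerate}
For $X=Y_+$ they hold if and only if $Y^\co$ is a filtered colimit of finite strong Steiner $\infty$-categories.
\end{theorem}

\begin{proof}
By Theorem \ref{all} and Remark \ref{compare}, (1) says that $\Omega^\infty a_F$ is an equivalence at $\Sigma^\infty X$ for all finitary spectral $F$. This follows from condition (2) of Theorem \ref{lazard} and implies its condition (4). So (1) and (2) are equivalent.

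Assume (2). By Lemmas \ref{dense} and \ref{lift}, $\Sigma^\infty f$ factors through $\Sigma^\infty g$ for some $g:K\to X$ with $K\in\mK_*$. By (\ref{stablemaps}), some $\Sigma^nf$ factors through $\Sigma^nK\in\mK_*$.

Assume (3). A map from a compact categorical spectrum to $\Sigma^\infty X$ factors through $\Sigma^\infty f$ for some $f:A\to X$ with $A$ compact. It therefore factors through $\Sigma^\infty K\wedge S^{-n}\in\mP$ for some $K\in\mK_*$. Lemma \ref{ind} gives (2).

The last claim is Theorem \ref{steinerdual}(3).
\end{proof}

\begin{example}
The finite strong Steiner $1$-categories are the free categories on finite acyclic quivers. So for a compact $1$-category $Y$, sphericity is automatic at $Y_+$ exactly when $Y$ is of this form. It is not automatic at $(\bD^1\times\bD^1)_+$ or at $(B\bN)_+$, although it is at the based category $B\bN=S^1$.
\end{example}

\begin{example}\label{counter}
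Let $H(X)$ be the space of automorphisms of the base object of $Q(X)=\Omega^\infty\Sigma^\infty X$. The groupoid $B\bZ$ is the ordinary pushout $0+_{S^0}0$ in $\iCat_*$. So it is compact, and
\[H(X)\simeq0\times_{Q(X)}0\simeq\Omega^\infty\Hom(\Sigma^\infty B\bZ,\Sigma^\infty X).\]
Thus $H$ is reduced, finitary, excisive and oriented.

The space $\Sym(*)$ of finite sets has a contractible space of invertible elements. So $H(S^n)\simeq0$ for all $n\geq0$ by Proposition \ref{spectra}(3). On the other hand, $H(B\bZ)$ contains the identity of $\Sigma^\infty B\bZ$. This identity is not null, since $\Sigma^\infty B\bZ$ maps nontrivially to the suspension of the Eilenberg--MacLane spectrum of $\bZ$. Hence $H$ is not spherical.

As $H$ is a pullback of representable functors, no family of axioms that is stable under limits of functors can characterize representability. In particular, no further axiom of excision type can replace the colimit conditions in Theorem \ref{brown}.
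\end{example}

\begin{remark}\label{targets}
Let $\mathcal D$ be a presentable reduced oriented category whose endomorphism functor is finitary. The only property of the target used in Proposition \ref{extend} and Theorem \ref{all} is the formula of Proposition \ref{spectra}(1), which also holds in $\mathrm{Sp}(\mathcal D)$. So reduced finitary excisive oriented functors $\iCat_*\to\mathcal D$ correspond to finitary spectral functors $\CatSp\to\mathrm{Sp}(\mathcal D)$. By Theorem \ref{absolute}, all of them are spherical at every $X$ that satisfies the conditions of Theorem \ref{range}.
\end{remark}

\end{document}
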